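\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Survival Probability]{On the shape of the survival probability for stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric stable processes, survival probability, superharmonic functions, subordinators, multiple integrals}

\begin{abstract}
{\it For the symmetric stable process of any index $\al\in(0,2)$, we prove that the probability of staying in an open set $D\subset\R^d$ up to a fixed time is a superharmonic function of the starting point. On an interval it is strictly concave; concavity was previously known on the middle half. The result extends to a large class of subordinate Markov processes and comes from a coupling of the range of a subordinator with its translate. We also settle the conjecture of Ba\~nuelos, Kulczycki and M\'endez-Hern\'andez on finite dimensional distributions. It is false for every $\al$, and it becomes true when equally spaced times are replaced by Poisson times.}
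\end{abstract}

\maketitle

\section{Introduction}

Consider Brownian motion started at a point $x$ of a bounded convex domain $D\subset\R^d$. Brascamp and Lieb \cite{BrLi} showed that the probability of staying in $D$ up to time $t$ is log--concave in $x$, for every $t>0$. Letting $t\to\infty$ gives their theorem that the ground state eigenfunction is log--concave. The first statement is the stronger one, since it gives the shape of the whole distribution of the exit time and not only of its tail.

Ba\~nuelos, Kulczycki and M\'endez-Hern\'andez \cite{BKM} asked what remains of this for symmetric stable processes of index $0<\al<2$. They proved that the survival probability in $(-1,1)$, and with it the ground state, is concave on $(-\frac12,\frac12)$. They conjectured that the ground state is concave on the whole interval, and they made a second conjecture, recalled below, which would give the same for the survival probability at every time.

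The ground state is now well understood. Its concavity on an interval was proved for $\al=1$ in \cite{BaKu} and for $1<\al<2$ in \cite{AJ}. Its superharmonicity in domains of $\R^d$ was proved in \cite{BaDe} and \cite{KS} when $2/\al$ is an integer. Recently De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP} proved superharmonicity for all $\al$ and all open sets. They also showed that log--concavity fails in thin ellipsoids. For the survival probability at a fixed time, on the other hand, the best result we know of is still concavity on the middle half, which Kulczycki \cite{Ku} extended to unimodal L\'evy processes. In this paper we solve the fixed time problem, in every dimension and for every open set.

Let us fix the notation. The symmetric stable process $X_t^\al$ is the L\'evy process in $\R^d$ with $E_0e^{i\xi\cdot X_t^\al}=e^{-t|\xi|^\al}$, and $p_t^\al(x-y)$ is its transition density. We write $W_v$ for Brownian motion with generator $\Delta$ and
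\[
g_v(x)=(4\pi v)^{-d/2}e^{-|x|^2/4v}
\]
for its density. A subordinator $\sigma_t$ is a nondecreasing L\'evy process started at $0$. Those considered here have a L\'evy density $\rho$, so that $Ee^{-\mu\sigma_t}=e^{-t\psi(\mu)}$ with
\begin{equation}\label{psi}
\psi(\mu)=b\mu+\int_0^\infty(1-e^{-\mu v})\rho(v)\,dv,\qquad b\ge0.
\end{equation}
If $\sigma$ is independent of $W$ and $\psi(\mu)=\mu^{\al/2}$, then $X_t^\al=W_{\sigma_t}$. In this case $b=0$ and $\rho(v)=c\,v^{-1-\al/2}$. For an open set $D\subset\R^d$ we put
\[
\tau_D=\inf\{t\ge0: X_t^\al\notin D\},\qquad u_t(x)=P_x\{\tau_D>t\}.
\]
Thus $u_t$ solves $\partial_tu+(-\Delta)^{\al/2}u=0$ in $D$, vanishes outside $D$, and has initial value $\one_D$. When $D$ is bounded, the killed semigroup has an orthonormal basis of eigenfunctions $\varphi_k$ with eigenvalues $0<\lambda_1<\lambda_2\le\dots$, and $e^{\lambda_1t}u_t$ converges uniformly to a positive multiple of the ground state $\varphi_1$; see \cite{CS}.

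The route to the concavity of $u_t$ proposed in \cite{BKM} goes through multiple integrals, as the proof of Brascamp and Lieb does.

\begin{conjecture}[{\cite[Conjecture 3.1]{BKM}}]\label{conj}
For $I=(-1,1)$, $t>0$ and $n\ge1$, the function
\begin{equation}\label{equal}
x\mapsto P_x\{X^\al_{t/n}\in I,\ X^\al_{2t/n}\in I,\ \dots,\ X^\al_t\in I\}
\end{equation}
is concave on $I$.
\end{conjecture}

We shall see that this conjecture fails, but that the conclusion it was meant to give is true in much greater generality. This is our main result.

\begin{theorem}\label{thm1}
Let $0<\al<2$, let $D\subset\R^d$ be any open set, and let $t>0$. Then $u_t(x)=P_x\{\tau_D>t\}$ is real analytic in $D$ and
\[
\Delta u_t(x)\le0,\qquad x\in D.
\]
If $d=1$ and $D\ne\R$ is an interval, then $u_t$ is strictly concave on $D$.
\end{theorem}

Integration in $t$ shows that, for bounded $D$, all the moments $E_x\tau_D^{\,p}$, $p>0$, are superharmonic. Taking complements, the probability of hitting a closed set by time $t$ is subharmonic off that set; for $t=\infty$ this is a classical property of Riesz potentials. Taking $D$ to be a half--line, $\sup_{r\le t}X_r^\al$ has a decreasing density.

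Theorem \ref{thm1} does not come from an invariant class of initial data, because the killed semigroup on an interval does not preserve concavity (Remark \ref{tent}). Nor do we see how to obtain it from the method of \cite{DFGP}, which factors the symbol at a fixed value of the spectral parameter. That method is suited to Laplace transforms in $t$, and an inequality for a Laplace transform cannot in general be inverted. Our proof uses only one property of the stable subordinator.

\begin{definition}
A subordinator is called \emph{log--convex} if its Laplace exponent has the form \eqref{psi} with $\rho>0$ and $\log\rho$ convex on $(0,\infty)$.
\end{definition}

Completely monotone functions are log--convex. The class therefore contains the stable, relativistic stable and gamma subordinators, and every subordinator whose exponent is a nonlinear complete Bernstein function \cite{SSV}. Let
\[
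R_t(\sigma)=\overline{\{\sigma_r:0\le r\le t\}}
\]
be the closed range up to time $t$. Theorem \ref{thm1} will be deduced from

\begin{theorem}\label{thm2}
Given a log--convex subordinator and $t,h>0$, there are two copies $\sigma$ and $\sigma'$ of it, on one probability space, such that almost surely
\begin{equation}\label{inclusion}
R_t(\sigma)\subset[0,h]\cup\bigl(h+R_t(\sigma')\bigr).
\end{equation}
\end{theorem}

\begin{remark}
For the full range, $t=\infty$, couplings of this kind go back to Brown's work \cite{Br} on renewal processes with decreasing failure rate; see also Hawkes \cite{Ha}. There the two processes are made to move together once they meet. This does not give \eqref{inclusion} for finite $t$, since they may have used different amounts of time when they meet. The point of Theorem \ref{thm2} is that both copies run for exactly the same time.
\end{remark}

Brownian motion plays no role in Theorem \ref{thm2}. As a result the superharmonicity holds for any process which is subordinated in this way.

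\begin{theorem}\label{thm3}
Let $Y$ be a time homogeneous Markov process with right continuous paths in a separable metric space, let $\sigma$ be an independent log--convex subordinator, and let $X_t=Y_{\sigma_t}$. Let $\zeta_D$ and $\tau_D$ be the first exit times of $Y$ and of $X$ from an open set $D$. Then $u_t(x)=P_x\{\tau_D>t\}$ satisfies
\begin{equation}\label{supermedian}
E_x\left[\,u_t(Y_h);\ \zeta_D>h\,\right]\le u_t(x),\qquad x\in D,\quad t,h>0.
\end{equation}
\end{theorem}

For example, $Y$ may be Brownian motion on a manifold or a random walk on a graph. It may also be the stable process of index $\beta\in(\al,2)$, with $X=X^\al$. In Corollary \ref{ground} we show that Theorem \ref{thm2} also yields the bound $-\Delta\varphi_1\ge\lambda_1^{2/\al}\varphi_1$, which is the main inequality of \cite{DFGP} without its strictness.

Our last theorem settles Conjecture \ref{conj} and gives a correct form of it.

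\begin{theorem}\label{thm4}
Let $0<\al<2$.
\begin{enumerate}
\item[(i)] For every $n\ge2$ and all sufficiently small $t$, the function \eqref{equal} is not concave on $I$.
\item[(ii)] Let $\Gamma_1<\Gamma_2<\dots$ be the arrival times of a Poisson process independent of $X^\al$. For every open set $D\subset\R^d$ and every $n\ge1$, the function
\[
\Phi_n(x)=P_x\{X^\al_{\Gamma_1}\in D,\dots,X^\al_{\Gamma_n}\in D\}
\]
is superharmonic in $D$.
\end{enumerate}
\end{theorem}

In \S2 we prove a correlation inequality for renewal sequences and deduce Theorem \ref{thm2} from it. In \S3 we prove Theorems \ref{thm3}, \ref{thm1} and \ref{thm4}. We end by showing that concavity on an interval can fail if $\rho$ is only assumed to be nonincreasing.

\section{Monotonicity for subordinators}

Let $p$ be a positive log--convex probability density on $(0,\infty)$. Since $p$ is integrable, it is nonincreasing and tends to $0$ at infinity. Hence, for each $x>0$,
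\begin{equation}\label{ratio}
w\mapsto\frac{p(x+w)}{p(w)}\quad\text{is nondecreasing and at most }1.
\end{equation}
Let $\xi_1,\xi_2,\dots$ be independent with density $p$, and set
\[
S_k=\xi_1+\dots+\xi_k,\qquad \Lambda_n=\{S_1,\dots,S_n\},\qquad\Lambda_0=\emptyset.
\]
We consider functions $F$ of a finite subset of $[0,\infty)$ which are Borel functions of its points. We call $F$ \emph{increasing} if $F(A)\le F(A')$ whenever $A\subset A'$.

\begin{proposition}\label{prop1}
Let $h>0$, and let $F$ be bounded and increasing, with $F(A)=F(A\setminus[0,h])$ for all $A$. Then for every $n\ge0$,
\begin{equation}\label{shift}
EF(\Lambda_n)\le EF(h+\Lambda_n).
\end{equation}
\end{proposition}

The proof rests on the next lemma. It says that if we bias the first step towards small values, then one additional step makes up for the bias.

\begin{lemma}\label{key}
Let $F$ be bounded and increasing, and let $Z$ be a bounded, nonnegative, nonincreasing function on $(0,\infty)$. Then for every $n\ge1$,
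\begin{equation}\label{corr}
E\left[Z(\xi_1)F(\Lambda_n)\right]\ge EZ(\xi_1)\cdot EF(\Lambda_{n-1}).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$, for all $F$ and $Z$ at once. The case $n=1$ holds because $F(\Lambda_1)\ge F(\emptyset)$. Let $n\ge2$ and put
\[
f(x)=EF\bigl(\{x\}\cup(x+\Lambda_{n-2})\bigr),
\]
so that $Ef(\xi_1)=EF(\Lambda_{n-1})$. For $x,w>0$ we split the weight as
\[
Z(x)=c(x,w)+Z_x(w),\qquad c(x,w)=\bigl(Z(x)-Z(x+w)\bigr)\frac{p(x+w)}{p(w)}.
\]
By \eqref{ratio}, $c(x,w)$ is a product of two nonnegative nondecreasing functions of $w$, and $c(x,w)\le Z(x)$. Therefore $Z_x$ is again bounded, nonnegative and nonincreasing.

Given $\xi_1=x$, we have $\Lambda_n=\{x\}\cup(x+\Lambda_{n-1}')$, where $\Lambda'_{n-1}$ is built from $\xi_2,\dots,\xi_n$. The induction hypothesis, applied to the weight $Z_x$ and the increasing function $A\mapsto F(\{x\}\cup(x+A))$, gives
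\begin{equation}\label{keep}
E\left[Z_x(\xi_2)F(\Lambda_n)\mid\xi_1=x\right]\ge\left(Z(x)-\int_0^\infty c(x,w)p(w)\,dw\right)f(x).
\end{equation}
For the other part of the weight we delete the first point. Since $F(\Lambda_n)\ge F(\{S_2,\dots,S_n\})$,
\begin{equation}\label{delete}
E\left[c(x,\xi_2)F(\Lambda_n)\mid\xi_1=x\right]\ge\int_0^\infty c(x,w)f(x+w)p(w)\,dw.
\end{equation}
Add \eqref{keep} and \eqref{delete}, integrate against $p(x)\,dx$, and substitute $y=x+w$. We obtain
\begin{equation*}
\begin{split}
E\left[Z(\xi_1)F(\Lambda_n)\right]&\ge E\left[Z(\xi_1)f(\xi_1)\right]\\
&\quad-\iint_{0<x<y}\bigl(Z(x)-Z(y)\bigr)\bigl(f(x)-f(y)\bigr)p(x)p(y)\,dx\,dy.
\end{split}
\end{equation*}
The double integral is the covariance of $Z(\xi_1)$ and $f(\xi_1)$. The right hand side is therefore $EZ(\xi_1)\cdot Ef(\xi_1)$, which proves \eqref{corr}.
\end{proof}

We will use the following approximation twice. Let $\rho$ be positive, nonincreasing and log--convex on $(0,\infty)$. Define $\rho_\eps$ by keeping $\log\rho$ on $[\eps,\infty)$ and replacing it on $(0,\eps)$ by a supporting line at $\eps$. Then
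\begin{equation}\label{approx}
\rho_\eps\le\rho,\qquad\rho_\eps=\rho\ \text{ on }[\eps,\infty),\qquad\log\rho_\eps\ \text{ is convex and Lipschitz.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop1}]
We may assume that $n\ge1$. The densities $p_\eps/\int p_\eps$ converge to $p$ in $L^1$ and $F$ is bounded, so we may also assume that $\log p$ is Lipschitz. Then $p(0):=p(0+)$ is finite. The function $Z=-p'/p$, defined with right derivatives, is bounded, nonnegative and nonincreasing, and $EZ(\xi_1)=p(0)$.

Put $k(y)=EF(\{y\}\cup(y+\Lambda_{n-1}))$ and
\[
m(a)=EF(a+\Lambda_n)=\int_a^\infty p(y-a)k(y)\,dy,\qquad 0\le a\le h.
\]
The extension of $p$ by zero has as its derivative the finite measure $p(0)\delta_0+p'(x)\,dx$, and $k$ is bounded. Hence $m$ is Lipschitz and, for almost every $a$,
\begin{equation*}
\begin{split}
m'(a)&=-\int_a^\infty p'(y-a)k(y)\,dy-p(0)k(a)\\
&=E\left[Z(\xi_1)F(a+\Lambda_n)\right]-EZ(\xi_1)\cdot k(a).
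\end{split}
\end{equation*}
Since $F$ ignores the point $a\in[0,h]$, we have $k(a)=EF(a+\Lambda_{n-1})$. Lemma \ref{key}, applied to $A\mapsto F(a+A)$, now gives $m'(a)\ge0$. Thus $m(0)\le m(h)$, which is \eqref{shift}.
\end{proof}

We recall Strassen's theorem (\cite{St}, \cite[Theorem 1]{KKO}). Let $K$ and $K'$ be random elements of a Polish space with a closed partial order. If $EG(K)\le EG(K')$ for every bounded increasing Borel function $G$, then $K$ and $K'$ can be coupled so that $K\le K'$ almost surely. We use it for the space of nonempty compact subsets of $[0,\infty)$, with the Hausdorff metric and the order of inclusion.

\begin{proof}[Proof of Theorem \ref{thm2}]
Set
\[
K(\sigma)=[0,h]\cup R_t(\sigma),\qquad K'(\sigma)=[0,h]\cup\bigl(h+R_t(\sigma)\bigr).
\]
It is enough to couple the laws of these two random sets so that the first is contained in the second. Indeed, we may then sample $\sigma$ conditionally on the first set and $\sigma'$ conditionally on the second.

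Suppose first that $b=0$ and $\int\rho<\infty$. Then $R_t(\sigma)=\{0\}\cup\Lambda_N$, where $p=\rho/\int\rho$ and $N$ is an independent Poisson variable. If $G$ is a bounded increasing Borel function of a compact set, then $F(A)=G([0,h]\cup A)$ satisfies the hypotheses of Proposition \ref{prop1}. Averaging \eqref{shift} over $N$ gives $EG(K(\sigma))\le EG(K'(\sigma))$, and Strassen's theorem provides the coupling.

In general, let $\sigma^\eps$ be the subordinator with no drift and with L\'evy density
\[
\rho_\eps(v)+b\,\eps^{-2}e^{-v/\eps},
\]
where $\rho_\eps$ is as in \eqref{approx}. This density is integrable, and it is log--convex because sums of log--convex functions are log--convex. So the coupling exists for $\sigma^\eps$.

We can realize the first part of $\sigma^\eps$ by thinning the jumps of $\sigma$. The jumps removed up to time $t$ have expected total size at most $t\int_0^\eps v\rho(v)\,dv$, which tends to $0$. The second part is a L\'evy process with mean $br$ and variance $2b\eps r$ at time $r$. By Doob's inequality it follows that $\sup_{r\le t}|\sigma_r^\eps-\sigma_r|\to0$ in probability. This supremum bounds the Hausdorff distance between $R_t(\sigma^\eps)$ and $R_t(\sigma)$. Hence $K(\sigma^\eps)$ and $K'(\sigma^\eps)$ converge in law to $K(\sigma)$ and $K'(\sigma)$. Along a sequence $\eps\to0$ the couplings are therefore tight. Since inclusion is a closed relation, any weak limit is a coupling of the required kind.
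\end{proof}

\section{Superharmonicity for stable processes}

We begin in the setting of Theorem \ref{thm3} and write $\tau=\tau_D$. Let
\[
A=\{v\ge0:Y_v\notin D\},\qquad H_t=\inf\bigl(R_t(\sigma)\cap A\bigr),
\]
with $\inf\emptyset=\infty$. The first lemma shows that closing the range does not change the event of survival.

\begin{lemma}\label{range}
Almost surely, $H_t=\sigma_\tau$ if $\tau\le t$, and $H_t=\infty$ if $\tau>t$.
\end{lemma}

\begin{proof}
Fix the path of $Y$. Then $\tau=\inf\{r\ge0:\sigma_r\in A\}$ is a stopping time for $\sigma$. By right continuity, $\sigma_\tau\in A$ when $\tau<\infty$. The process $\one_{\{r\le\tau\}}\one_A(\sigma_{r-})$ is predictable, so the compensation formula \cite{Be} gives, for each $\eps>0$,
\[
E\sum_{0<r\le\tau}\one_A(\sigma_{r-})\one_{\{\sigma_r-\sigma_{r-}>\eps\}}=\int_\eps^\infty\rho(v)\,dv\cdot E\int_0^\tau\one_A(\sigma_{r-})\,dr.
\]
The right hand side is zero, because $\sigma_{r-}=\sigma_r\notin A$ for all but countably many $r<\tau$. Thus almost surely $\sigma_{r-}\notin A$ at every jump time $r\le\tau$. The set $R_t(\sigma)$ consists of the values $\sigma_r$, $r\le t$, and of the left limits at the jump times $r\le t$. The lemma follows.
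\end{proof}

\begin{proposition}\label{prop2}
For every bounded nondecreasing function $f:[0,\infty]\to[0,\infty)$ and all $t,h>0$,
\begin{equation}\label{general}
E_xf(H_t)\ge E_x\left[\,E_{Y_h}f(h+H_t);\ \zeta_D>h\,\right].
\end{equation}
\end{proposition}

\begin{proof}
Take the pair $(\sigma,\sigma')$ of Theorem \ref{thm2}, independent of $Y$. Let $A'=\{v\ge0:Y_{h+v}\notin D\}$ and $H_t'=\inf(R_t(\sigma')\cap A')$. On the event $\{\zeta_D>h\}$ the set $A$ does not meet $[0,h]$ and equals $h+A'$. On this event \eqref{inclusion} gives
\[
R_t(\sigma)\cap A\subset h+\bigl(R_t(\sigma')\cap A'\bigr),
\]
and so $H_t\ge h+H_t'$. Hence $E_xf(H_t)\ge E_x[f(h+H_t');\zeta_D>h]$. Now apply the Markov property of $Y$ at time $h$.
\end{proof}

By Lemma \ref{range}, the choice $f=\one_{\{\infty\}}$ in \eqref{general} gives \eqref{supermedian}. This proves Theorem \ref{thm3}.

From now on $Y=W$ and $D\subset\R^d$. We need two more lemmas for Theorem \ref{thm1}.

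\begin{lemma}\label{generator}
Let $\mu\ge0$, and let $u$ be a bounded Borel function on $D$ such that $u(x)\ge e^{\mu h}E_x[u(W_h);\zeta_D>h]$ for all $x\in D$ and $h>0$. Then $-\Delta u\ge\mu u$ in $D$ in the sense of distributions.
\end{lemma}

\begin{proof}
Extend $u$ by zero and let $0\le\eta\in C_c^\infty(D)$. As $h\to0$, we have $P_x\{\zeta_D\le h\}=o(h)$ uniformly on the support of $\eta$. Therefore
\[
\int u\,\eta\ge e^{\mu h}\int u\,(g_h*\eta)-o(h)=\int u\,\eta+h\int u\,(\Delta\eta+\mu\eta)+o(h),
\]
and so $\int u\,(\Delta\eta+\mu\eta)\le0$.
\end{proof}

\begin{lemma}\label{analytic}
For the stable process $X^\al$, the function $u_t$ is real analytic in $D$.
\end{lemma}

\begin{proof}
We may assume that $D\ne\R^d$. The transition density of the killed process is symmetric, and by Hunt's formula it equals
\[
p_t^\al(x-y)-E_y\left[p^\al_{t-\tau}(x-X^\al_\tau);\ \tau<t\right],\qquad x,y\in D;
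\]
see \cite{CS}. Integrating over $y\in D$, we find that for $x\in D$,
\begin{equation}\label{hunt}
\begin{split}
1-u_t(x)&=\int_{D^c}p_t^\al(x-y)\,dy+\int_DE_y\left[p^\al_{t-\tau}(x-X^\al_\tau);\ \tau<t\right]dy\\
&=\int p_r^\al(x-y)\,m(dr,dy),
\end{split}
\end{equation}
where $m$ is a positive measure on $(0,t]\times D^c$ which does not depend on $x$.

Fix $x\in D$, and let $z\in\C^d$ with $|z|<\operatorname{dist}(x,D^c)/8$. For $y\in D^c$,
\[
\operatorname{Re}\sum_{i=1}^d(x_i+z_i-y_i)^2\ge|x-y|^2-2|z||x-y|-|z|^2\ge\tfrac14|x-y|^2.
\]
Since $p_r^\al=Eg_{\sigma_r}$, the function $z\mapsto p_r^\al(x+z-y)$ is holomorphic in this ball, and
\[
|p_r^\al(x+z-y)|\le p_r^\al\bigl((x-y)/2\bigr)\le C\,p_r^\al(x-y).
\]
Here $C=C(d,\al)$, by the standard estimate $p_r^\al(y)\asymp\min(r^{-d/\al},r|y|^{-d-\al})$ of \cite{BG}. The last bound is $m$--integrable by \eqref{hunt}. Hence $u_t$ extends holomorphically to a complex neighborhood of $x$.
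\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The stable subordinator is log--convex. Theorem \ref{thm3} and Lemma \ref{generator} with $\mu=0$ give $\Delta u_t\le0$ in distributions, and by Lemma \ref{analytic} this holds pointwise.

Let $D\ne\R$ be an interval. If the concave function $u_t$ were not strictly concave, it would be affine on a subinterval, and by analyticity on all of $D$. But $u_t$ is bounded and positive, and it tends to $0$ at each finite endpoint because the process started at $0$ enters both half--lines immediately. No affine function on $D$ has these properties.
\end{proof}

An exponential tilt of a log--convex subordinator is again log--convex. This gives a quantitative bound.

\begin{corollary}\label{ground}
Let $X_t=W_{\sigma_t}$ with $\sigma$ log--convex, let $D$ be bounded, and let $\mu>0$. If $M(x)=E_xe^{\psi(\mu)\tau_D}$ is bounded on $D$, then
\begin{equation}\label{moment}
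-\Delta M\ge\mu M\quad\text{in }D
\end{equation}
in the sense of distributions. In particular, the ground state of the stable process satisfies $-\Delta\varphi_1\ge\lambda_1^{2/\al}\varphi_1$ in $D$.
\end{corollary}

\begin{proof}
Let $\widetilde P_x$ be obtained by changing the law of $\sigma$ with the martingale $e^{-\mu\sigma_t+\psi(\mu)t}$. Under $\widetilde P_x$, $\sigma$ is a subordinator with drift $b$ and with the log--convex L\'evy density $e^{-\mu v}\rho(v)$. Since $D$ is bounded, $\tau$ is finite almost surely under both measures. Given $W$ it is a stopping time for $\sigma$, and therefore $M(x)=\widetilde E_xe^{\mu\sigma_\tau}$.

Apply \eqref{general} under $\widetilde P_x$ with $f(v)=e^{\mu\min(v,L)}$. Let $t\to\infty$, using Lemma \ref{range}, and then let $L\to\infty$. The result is
\[
M(x)\ge e^{\mu h}E_x\left[M(W_h);\ \zeta_D>h\right],
\]
and Lemma \ref{generator} gives \eqref{moment}.

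For the stable process take $\mu=\lambda^{2/\al}$ with $0<\lambda<\lambda_1$. Then $M=1+\lambda\int_0^\infty e^{\lambda t}u_t\,dt$ is bounded. As $\lambda\uparrow\lambda_1$, the function $(\lambda_1-\lambda)M$ converges uniformly to a positive multiple of $\varphi_1$, and \eqref{moment} passes to the limit.
\end{proof}

We now return to the finite dimensional distributions.

\begin{proof}[Proof of Theorem \ref{thm4}]
(i) Write $\kappa=p_1^\al$. This is a smooth even function with bounded derivatives. Being a mixture of centered Gaussians, it satisfies $\kappa'>0$ on $(-\infty,0)$. Define
\[
F_0=1,\qquad F_j(x)=\int_0^\infty\kappa(x-y)F_{j-1}(y)\,dy,\quad j\ge1.
\]
By scaling, for $x>0$ the value of \eqref{equal} at the point $-1+(t/n)^{1/\al}x$ tends to $F_n(x)$ as $t\to0$. If \eqref{equal} were concave along a sequence $t\to0$, then $F_n$ would be concave on $(0,\infty)$.

Integration by parts gives
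\[
F_j'(x)=\kappa(x)F_{j-1}(0)+\int_0^\infty\kappa(x-y)F_{j-1}'(y)\,dy.
\]
By induction $F_j'>0$ for $j\ge1$, and $F_j'$ is integrable because $0\le F_j\le1$. Differentiating again, we see that $F_n''$ is continuous. Since $\kappa'(0)=0$,
\[
F_n''(0)=\int_0^\infty\kappa'(-y)F_{n-1}'(y)\,dy>0,\qquad n\ge2.
\]
So $F_n$ is strictly convex near $0$, which proves (i).

(ii) Let $q$ be the rate of the Poisson process and let $s=\al/2$. The variables $S_k=\sigma_{\Gamma_k}$ form a renewal sequence whose steps have Laplace transform $q/(q+\mu^s)$. By Stieltjes inversion, the steps have the Mittag--Leffler density
\[
p(v)=\frac{q\sin\pi s}{\pi}\int_0^\infty\frac{r^se^{-vr}}{r^{2s}+2qr^s\cos\pi s+q^2}\,dr.
\]
It is a mixture of exponentials and hence log--convex. Fix $x\in D$, and apply Proposition \ref{prop1} to
\[
F(\Lambda)=-P_x\{W_v\in D\text{ for all }v\in[0,h]\cup\Lambda\}.
\]
With the Markov property of $W$ at time $h$, this gives
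\[
E_x\left[\Phi_n(W_h);\ \zeta_D>h\right]=-EF(h+\Lambda_n)\le-EF(\Lambda_n)\le\Phi_n(x).
\]
The function $\Phi_n$ is continuous, being the convolution of a bounded function with an integrable one. By Lemma \ref{generator} it is superharmonic in $D$.
\end{proof}

\begin{remark}\label{tent}
The initial value $\one_I$ in Theorem \ref{thm1} cannot be replaced by an arbitrary nonnegative concave function. Take $f(x)=\max(1-|x|,0)$, and let $f_t(x)=E_x[f(X_t^\al);\tau_I>t]$. For $x\in(0,1)$, the quotient $(f_t(x)-f(x))/t$ tends to $\ell(x)=-(-\Delta)^{\al/2}f(x)$ as $t\to0$. Since $f''=\delta_{-1}-2\delta_0+\delta_1$, there is a constant $c>0$ such that
\[
\ell''(x)=c\left((1+x)^{-1-\al}-2x^{-1-\al}+(1-x)^{-1-\al}\right),\qquad 0<x<1.
\]
This is positive near $1$, and $f$ is affine there. Hence $f_t$ is not concave for small $t$.
\end{remark}

The mid--concavity theorem of \cite{BKM} holds for every subordinator. Full concavity does not, even when the L\'evy density is monotone.

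\begin{proposition}\label{prop3}
Let $d=1$ and $X_t=W_{\sigma_t}$, where $b=0$ and $\rho=\one_{(0,1)}$. There are a bounded interval $J$ and a time $t>0$ such that $P_x\{\tau_J>t\}$ is not concave on $J$.
\end{proposition}

\begin{proof}
Suppose not. Letting $J$ increase to $(0,\infty)$ and integrating in $t$, we see that for every $q>0$ the nondecreasing function
\[
V(x)=\int_0^\infty qe^{-qt}P_x\{\tau_{(0,\infty)}>t\}\,dt
\]
is concave on $(0,\infty)$. It vanishes for $x\le0$.

The process $X$ jumps at rate one, with jump density $k=\int_0^1g_v\,dv$, and $k''=g_1-\delta_0$. Let $z=1/(1+q)$. Conditioning on the first jump gives $V=1-z+z\,k*V$ on $(0,\infty)$. Differentiating, we obtain
\begin{equation}\label{V}
V'\ge zV(0+)\,k,\qquad V''=z\,(g_1*V-V)\qquad\text{on }(0,\infty).
\end{equation}
By Sparre Andersen's formula \cite[XII.7]{Fe}, the probabilities that a symmetric walk with continuous steps stays positive for $n$ steps have generating function $(1-z)^{-1/2}$. Thus $V(0+)=\sqrt{1-z}$.

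Put $K(y)=\int_y^\infty(g_1-k)$. Then $K(0)=0$, and $K(y)>0$ for $y>0$ because Gaussian tails increase with the variance. Since $V(0+)\le1-z+(k*V)(0)$, it follows from \eqref{V} that
\begin{equation*}
\begin{split}
z^{-1}V''(0+)&\ge\int_0^\infty(g_1-k)(y)V(y)\,dy-(1-z)\\
&=\int_0^\infty K(y)V'(y)\,dy-(1-z)\\
&\ge z\sqrt{1-z}\int_0^\infty K(y)k(y)\,dy-(1-z).
\end{split}
\end{equation*}
This is positive for $z$ close to $1$, which contradicts the concavity of $V$.
\end{proof}

Theorem \ref{thm1} shows that the survival probability of a stable process is log--concave on an interval at every time. By the example in \cite{DFGP}, this fails in some convex domains for large $t$. The same paper proves that the ground state in a ball is log--concave. Our argument does not decide the corresponding question for fixed time.

\begin{question}
Let $D$ be a ball in $\R^d$, $d\ge2$, and let $0<\al<2$. Is $P_x\{\tau_D>t\}$ log--concave in $D$ for every $t>0$?
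\end{question}

\end{document}
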